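# Every extremally rich C\*-algebra has weak cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every extremally rich C\*-algebra has weak cancellation, answering a question of Brown and Pedersen. It follows that every extremally rich C\*-algebra is $K_1$-bijective and has good index theory. We also prove that the defect ideal of such an algebra is $K$-stable, and that the stable rank of the algebra is $1$, $2$ or $\infty$.

## 1. Introduction

A unital C\*-algebra is *extremally rich* if its quasi-invertible elements are dense. A non-unital algebra is extremally rich if its unitization is. The class contains all algebras of stable rank one, all purely infinite simple algebras and all von Neumann algebras.

A C\*-algebra has *weak cancellation* if any two projections that generate the same ideal $I$ and have the same class in $K_0(I)$ are Murray–von Neumann equivalent.

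### Previous results

Brown and Pedersen [BP] proved weak cancellation for an extremally rich algebra under each of the following additional hypotheses:

- it is isometrically rich, which covers the prime case;
- it has real rank zero;
- it is purely infinite, or more generally each left defect ideal is its own defect ideal;
- its primitive ideal space is almost Hausdorff.

They showed that, among extremally rich algebras, weak cancellation is preserved by extensions and inductive limits and implies $K_1$-bijectivity and good index theory. Their summary result, [BP, Theorem 6.10], extends theorems of Rieffel [Ri] and Cuntz [Cu]. Its real rank zero case uses Lin's $K_1$-injectivity theorem [L2, Lemma 2.2]. Ara and Perera [AP] obtained ring-theoretic analogues for a class of QB-rings that includes the prime ones.

The central question of [BP], Question 7.3.1, is whether *every* extremally rich C\*-algebra has weak cancellation. By [BP, 7.3.2], this is equivalent to asking whether they are all $K_1$-injective. To my knowledge the question has remained open. It was recently shown that $K_1$-injectivity can fail for simple C\*-algebras [To] and for properly infinite ones [PI].

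### New results

**Theorem A.** *Every extremally rich C\*-algebra has weak cancellation.*

Combined with the conditional results [BP, 3.16, 3.19, 4.4, 4.7, 5.1, 6.3, 6.7, 6.8], this removes all additional hypotheses from [BP, Theorem 6.10]. In the terminology of that paper, we obtain the following.

**Corollary B.** *Every extremally rich C\*-algebra has stable weak cancellation, $K_1$-bijectivity, good index theory, $K_e$-bijectivity and weak $K_0$-surjectivity. Its defect ideal has strong $K_0$-surjectivity. If the algebra is unital and finite, it is stably finite.*

The next two results are not contained in [BP], even under the hypothesis of weak cancellation. The *defect ideal* $\mathcal D(A)$ is generated by the defect projections $1-uu^*$ and $1-u^*u$ of the extreme points $u$ of the unit ball of $\widetilde A$. For a C\*-algebra $E$, let $\mathcal U(E)$ be the group of unitaries in $1+E$.

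**Theorem C.** *If $A$ is extremally rich, then $C(Y,\mathcal D(A))$ is $K_1$-bijective for every compact Hausdorff space $Y$. Consequently*
$$\pi_k(\mathcal U(\mathcal D(A)))\cong K_{k+1}(\mathcal D(A))\qquad(k\ge0),$$
*and $\mathcal D(A)$ is $K$-stable in the sense of Thomsen* [Th]. *In particular, every unital properly infinite extremally rich C\*-algebra is $K$-stable.*

For purely infinite simple algebras this is due to Zhang [Z2]. One cannot replace $\mathcal D(A)$ by $A$, as $A=\mathbb C$ shows.

**Theorem D.** *Let $A$ be extremally rich. If $A$ has a non-zero unital properly infinite quotient, then $\operatorname{tsr}(A)=\infty$. Otherwise $\operatorname{tsr}(A)\le2$.*

### Method

The main step is to prove $K_1$-injectivity for properly infinite extremally rich algebras (Section 4). Given a unitary with trivial $K_1$-class, we write the algebra as a pullback of two quotients in which the unitary is null-homotopic. We choose the two null-homotopies so that they differ, in the common quotient, by a loop $e^{2\pi itP}e^{-2\pi itQ}$, where $P$ and $Q$ are projections. A general position lemma (Section 3) lets us contract this loop. Section 5 reduces Theorem A to the properly infinite case.

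## 2. Preliminaries

Ideals are closed and two-sided, and $\operatorname{id}(x)$ is the ideal generated by $x$. A projection *over* $A$ is a projection in some $M_n(A)$. We identify ideals of $A$ with ideals of $M_n(A)$, and we identify $A$ with the upper left corner of $M_n(A)$. We often use the same letter for an element and its image in a quotient.

We write $n\cdot p$ for the direct sum of $n$ copies of $p$. A projection $p$ is *properly infinite* if $2\cdot p\precsim p$; we allow $p=0$. Projections $p,q$ are *centrally orthogonal* if $\operatorname{id}(p)\cap\operatorname{id}(q)=0$.

### Quasi-invertibility

Let $p,q$ be projections in a C\*-algebra $M$. Suppose that $y\in pMq$ and that the spectrum of $y^*y$ misses some interval $(0,\delta)$. Then the partial isometry $w$ in the polar decomposition $y=w|y|$ belongs to $C^*(y)$. So does the Moore–Penrose inverse $y^+$, and $y^+y=w^*w$, $yy^+=ww^*$. Such a $y$ is *quasi-invertible in $pMq$* if $p-ww^*$ and $q-w^*w$ are centrally orthogonal.

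Equivalently, $y\in pMq$ is quasi-invertible if there is $\delta>0$ such that every irreducible representation $\pi$ satisfies
$$\pi(y^*y)\ge\delta\pi(q)\quad\text{or}\quad\pi(yy^*)\ge\delta\pi(p).$$
This description shows that the quasi-invertibles form an open set, invariant under multiplication by invertibles of $pMp$ and $qMq$. It also shows that $y$ is quasi-invertible if it is so modulo each of finitely many ideals with zero intersection, since every irreducible representation annihilates one of those ideals.

### Quoted results

We use the following facts about an extremally rich algebra $A$.

**(E1)** [BP, 2.1] Quotients, hereditary subalgebras and matrix algebras of $A$ are extremally rich.

**(E2)** [BP, Proposition 3.2] If $p,q\in A$ are projections with $[p]=[q]$ in $K_0(A)$, then the quasi-invertibles are dense in $pAq$.

**(E3)** [BP, Theorem 3.5] Suppose that $\bigoplus_{i=1}^n(1_B-u_iu_i^*)\precsim1_B$ for every corner $B=pAp$, with $p\in A$ a projection, and all extreme points $u_1,\dots,u_n$ of the unit ball of $B$. Then $A$ has weak cancellation.

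**(E4)** [BP, 2.1 and Corollary 3.6] If $A$ is prime, then every $M_n(A)$ has weak cancellation.

**(E5)** [BP, 2.4 and Proposition 3.15(i)] The quotient $A/\mathcal D(A)$ has stable rank one. If $H$ is a full hereditary subalgebra, then $\mathcal D(H)=H\cap\mathcal D(A)$. If $A$ has weak cancellation, then every projection over $\mathcal D(A)$ is equivalent to one in $\mathcal D(A)$.

We also use the following standard facts, which go back to Cuntz [Cu]; see also [BRR]. Let $g$ be a full properly infinite projection in a unital C\*-algebra $B$.

**(C1)** Every projection over $B$ is subequivalent to $g$. Every full properly infinite projection with the same $K_0$-class as $g$ is equivalent to $g$.

**(C2)** Every element of $K_1(B)$ is the class of $v+(1-g)$ for some unitary $v\in gBg$.

**(C3)** Suppose $1-g$ is also full and properly infinite. If $v\in gBg$ is unitary and $[v+(1-g)]=0$ in $K_1(B)$, then $v+(1-g)$ is homotopic to $1$.

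For (C3), note that $[v]=0$ in $K_1(gBg)$ and that $n\cdot g\precsim1-g$ for every $n$.

### Two elementary observations

First, let $d\ge0$ be an element of a unital C\*-algebra $M$, and let $H=\overline{dMd}$. The idealizer
$$N=\{a\in M:aH+Ha\subseteq H\}$$
is a unital C\*-algebra. It contains $H$ as an ideal, and it contains every element commuting with $d$. Passing to $N/H$ gives, for self-adjoint $a,b\in M$ and real $t$,
$$ad=da\ \text{ and }\ a-b\in H\quad\Longrightarrow\quad e^{ita}e^{-itb}\in1+H.\tag{2.1}$$

Second, let $a,b$ be partial isometries with $a^*a=b^*b$. Put $K=ba^*-ab^*$ and $\rho(a,b)=e^{\pi K/2}$. This unitary is homotopic to $1$, and
$$\|\rho(a,b)a-b\|\le2\|b^*a\|.\tag{2.2}$$
Indeed, $\xi(\theta)=a\cos\theta+b\sin\theta$ satisfies $\xi'-K\xi=a(b^*a)\cos\theta-b(a^*b)\sin\theta$. Integrating the derivative of $e^{-\theta K}\xi(\theta)$ over $[0,\pi/2]$ gives (2.2).

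## 3. Moving two projections into commuting position

Let $A$ be unital. Call $x\in K_0(A)$ *locally null* if there are finitely many ideals $I_j$, with zero intersection, such that $x$ vanishes in each $K_0(A/I_j)$. Call a projection over $A$ locally null if its class is.

**Lemma 3.1.** *Let $p,q\in M_n(A)$ be projections.*

1. *The locally null classes form a subgroup of $K_0(A)$.*
2. *If $p,q$ are centrally orthogonal and $[p]-[q]$ is locally null, then $p$ and $q$ are locally null.*
3. *If $A$ is extremally rich and $[p]-[q]$ is locally null, then the quasi-invertibles are dense in $pM_n(A)q$.*

*Proof.* If two finite families $(I_j)$ and $(J_k)$ each have zero intersection, then so does $(I_j+J_k)_{j,k}$, because every primitive ideal contains one of its members. This proves (1).

For (2) and (3), let $(I_j)$ witness that $[p]-[q]$ is locally null. In (2), both $[p]$ and $[q]$ vanish modulo each of the ideals $I_j+\operatorname{id}(p)$ and $I_j+\operatorname{id}(q)$, and these ideals have zero intersection.

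For (3), use (E1) and (E2) to perturb a given element so that it is quasi-invertible modulo $I_1$, then modulo $I_2$, and so on. By openness, each perturbation can be chosen small enough to preserve the earlier conditions. The final element is quasi-invertible. ∎

**Lemma 3.2.** *Let $A$ be unital and extremally rich. Let $P,Q\in M=M_n(A)$ be projections with $[P]-[Q]$ locally null. Put $d=(P-Q)^2$ and $H=\overline{dMd}$. There is a continuous path of projections $(Q_s)_{0\le s\le1}$ such that:*

1. *$Q_0=Q$, and $Q_s-P\in H$ for all $s$;*
2. *$Q_1$ commutes with $P$;*
3. *the projections $p=P(1-Q_1)$ and $q=Q_1(1-P)$ lie in $H$, are centrally orthogonal, and are locally null.*

*Proof.* Both $P$ and $Q$ commute with $d$, so they lie in the idealizer $N$ of $H$. Also $P-Q\in H$. For $x=PQ$ we have
$$P-xx^*=dP,\qquad Q-x^*x=Qd.$$

We first find a quasi-invertible $y\in PMQ$ with $y-x\in H$ and $\|y-x\|<1$. By Lemma 3.1(3), there is an arbitrarily small $\Delta\in PMQ$ such that $x+\Delta$ is quasi-invertible. In the following formulas, inverses are taken in $PMP$ or $QMQ$. Since $x+\Delta=(P+\Delta x^*)x+\Delta d$, we have
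$$(P+\Delta x^*)^{-1}(x+\Delta)=x+\Delta_1,\qquad \Delta_1=(P+\Delta x^*)^{-1}\Delta d\in Md.$$
Similarly $x+\Delta_1=x(Q+x^*\Delta_1)+d\Delta_1$, so
$$y:=(x+\Delta_1)(Q+x^*\Delta_1)^{-1}=x+d(P+\Delta_1x^*)^{-1}\Delta_1\in x+dMd.$$
For small $\Delta$, this $y$ has the required properties.

Put $R=yy^+\le P$ and $R'=y^+y\le Q$, and define
$$c_s=\bigl(1-s(1-P)Qy^+\bigr)\bigl(1+s(y-x)\bigr).$$
The first factor is invertible because $y^+(1-P)=0$. The second is invertible because $\|y-x\|<1$. Since $y^+\in N$ and $(1-P)Q\in H$, we have $c_s\in1+H$.

Let $Q_s$ be the range projection of the idempotent $c_sQc_s^{-1}$. This is a continuous path in $N$. It starts at $Q$ and is constant modulo $H$, which proves (1).

Direct computation gives $c_1Q=y+(1-P)(Q-R')$. Since $y=yR'$, it follows that
$$Q_1M=c_1QM=RM+(1-P)(Q-R')M.$$
Thus $PQ_1M=RM\subseteq Q_1M$. Hence $P$ commutes with $Q_1$, and $PQ_1=R$.

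We now have $p=P-R$ and $q\in\operatorname{id}(Q-R')$. Quasi-invertibility of $y$ shows that $p$ and $q$ are centrally orthogonal. They lie in $H$ by (1). Finally, $[p]-[q]=[P]-[Q]$, so they are locally null by Lemma 3.1(2). ∎

## 4. The properly infinite case

A unital properly infinite C\*-algebra $B$ contains a projection $g$ such that
$$[g]=0\text{ in }K_0(B),\quad\text{and both }g\text{ and }1-g\text{ are full and properly infinite.}\tag{4.1}$$
For example, take $g=1-s_1s_1^*$, where $s_1,s_2$ are isometries with orthogonal ranges.

In this section we identify the unitary group $\mathcal U(B)$ with $\mathcal U(B)\oplus1_{n-1}\subseteq M_n(B)$.

**Lemma 4.1.** *Let $B$ be unital, properly infinite and extremally rich. Let $P,Q\in M_n(B)$ be equivalent projections such that $P-Q$ lies in the corner $B$. Then*
$$\gamma(t)=e^{2\pi itP}e^{-2\pi itQ}\qquad(0\le t\le1)$$
*is a loop in $\mathcal U(B)$, and it is null-homotopic in $\mathcal U(B)$.*

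*Proof.* For a projection $r$, write $\ell_r(t)=e^{2\pi itr}$. Apply Lemma 3.2 to $P,Q$. The algebra $H$ in that lemma is contained in $B$. By (2.1), all the loops $\ell_P\ell_{Q_s}^{-1}$ lie in $\mathcal U(B)$. Thus $\gamma$ is homotopic in $\mathcal U(B)$ to $\ell_p\ell_q^{-1}$, where $p,q\in B$ are locally null and $[p]=[q]$.

Choose $g$ as in (4.1), and let $r\in B$ be any locally null projection. By Lemma 3.2 applied to $g,r$, the projection $r$ is homotopic to a sum of projections $r_1+r_2$ with $r_1\le g$ and $r_2\le1-g$. By (C1), $r_2$ is equivalent to some $r_3\le g$. The projections $r_2,r_3$ are equivalent and orthogonal, hence homotopic. Therefore
$$\ell_r\simeq\ell_{r_1}\ell_{r_2}\simeq\ell_{r_1}\ell_{r_3}.$$
The last loop lies in $\mathcal U(gBg)+(1-g)$. We do not need $r_1$ and $r_3$ to be orthogonal.

Applying this to $p$ and $q$, we see that $\gamma$ is homotopic to a loop in $\mathcal U(gBg)+(1-g)$. Its class in $K_1(C(\mathbb T,B))$ is the Bott image of $[p]-[q]=0$. By (C3), applied in $C(\mathbb T,B)$, the loop is null-homotopic. ∎

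The next lemma holds in every unital C\*-algebra. It is an exact form of the zigzag argument used by Phillips [Ph] and Lin [L1] in their work on exponential rank. The strategy of cutting the spectrum of a stable logarithm also comes from Lin's argument.

Put $\varphi(t)=\min(1,\max(0,t+\frac12))$, and define $F:\mathbb T\to\mathbb T$ by
$$F(z)=\begin{cases}e^{2\pi i\varphi(\operatorname{Re}z)},&\operatorname{Im}z<0,\\1,&\operatorname{Im}z\ge0.\end{cases}$$
This map is continuous and has degree one. Hence $F(u)$ is homotopic to $u$ for every unitary $u$.

**Lemma 4.2.** *Let $B$ be unital, and let $u\in\mathcal U(B)$ have trivial $K_1$-class. There are $n$ and $h\in M_n(B)$, with $0\le h\le1$, such that*
$$h-h^2\in B,\qquad e^{2\pi ih}=F(u)\oplus1_{n-1},$$
*and $he=\frac12e$ for every projection $e\in B$ with $ue=-ie$.*

*Proof.* Choose a unitary path $(u_\tau)_{0\le\tau\le1}$ in some $M_k(B)$ from $u\oplus1_{k-1}$ to $1_k$. For a large integer $m$ and $0\le j\le m$, put
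$$x_j=\operatorname{Re}u_{j/m},\qquad y_j=\operatorname{Im}u_{j/m},\qquad b_j=\begin{cases}(y_j)_+,&j\text{ even},\\(y_j)_-,&j\text{ odd}.\end{cases}$$
Note that $b_m=0$, and set $b_{-1}=0$. Let $S\in M_{m+1}(M_k(B))$ be the self-adjoint tridiagonal matrix with entries
$$S_{jj}=(-1)^jx_j,\qquad S_{j,j+1}=S_{j+1,j}=b_j.$$
The only possibly non-zero entries of $S^2$ on or above the diagonal are
$$(S^2)_{jj}=x_j^2+b_{j-1}^2+b_j^2,\qquad (S^2)_{j,j+1}=(-1)^j(x_jb_j-b_jx_{j+1}),\qquad (S^2)_{j,j+2}=b_jb_{j+1}.$$

Put $c=(y_0)_-\oplus0\oplus\dots\oplus0$. We have $(S^2)_{00}=1-(y_0)_-^2$. By uniform continuity of the path, as $m\to\infty$ the other diagonal entries tend to $1$ and the off-diagonal entries tend to $0$, uniformly in $j$. There are only five non-zero diagonals, so we can fix $m$ with
$$\|S^2-1+c^2\|<\tfrac34.\tag{4.2}$$

Since $b_0(y_0)_-=0$, we have $Sc=(x_0\oplus0)c=cS$. In a faithful representation, let $o$ be the range projection of $c$. Then $o$ commutes with $S$, and $So=(x_0\oplus0)o$. By (4.2), the restriction of $S$ to the range of $1-o$ has no spectrum in $[-\frac12,\frac12]$.

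Let $h=\varphi(S)$. Then $h(1-o)$ is a projection, and $ho=(\varphi(x_0)\oplus0)o$. The projection $o$ is the spectral projection of $u_0$ for the open lower half-circle, placed in the first block. It follows that
$$e^{2\pi ih}=F(u_0)\oplus1,\qquad h-h^2=G(u_0)\oplus0,$$
where $G$ is the continuous function equal to $(\varphi-\varphi^2)(\operatorname{Re}z)$ on the lower half-circle and to $0$ elsewhere. Since $F(1)=1$ and $G(1)=0$, the first two assertions follow.

If $ue=-ie$, then $e\le o$ and $x_0e=0$. Hence $he=\varphi(0)e=\frac12e$. ∎

The construction in the next lemma is a variant of a device of Zhang [Z1].

**Lemma 4.3.** *Let $u,h,e$ be as in Lemma 4.2, and suppose that $e$ is full and properly infinite. There is a projection $P\in M_n(B)$ with $P\sim1_n-e$ and $P-h\in B$ such that*
$$\gamma_P(t)=e^{2\pi ith}e^{-2\pi itP}$$
*is a path in $\mathcal U(B)$ from $1$ to $F(u)$.*

*Proof.* Put $d=h-h^2$ and $H=\overline{dM_n(B)d}\subseteq B$. The projection $e$ commutes with $h$ and satisfies $e\le4d$, so $e\in H$. By (C1), choose $V$ with $V^*V=1_n-e$ and $VV^*\le e$. Set
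$$X=h^{1/2}(1_n-e)+V(1_n-h)^{1/2}.$$
The two summands have orthogonal ranges, and $X^*X=1_n-e$. The projection $P=XX^*$ satisfies
$$P-h=-\tfrac12e+Vd^{1/2}+d^{1/2}V^*+V(1_n-h)V^*.$$
Each term belongs to $H$, because $V=eV$. Now apply (2.1). ∎

**Theorem 4.4.** *Every unital properly infinite extremally rich C\*-algebra $B$ is $K_1$-injective.*

*Proof.* Let $u\in\mathcal U(B)$ have trivial $K_1$-class, and choose $g$ as in (4.1).

*Step 1: produce an eigenprojection.* Choose a quasi-invertible $y=w|y|\in gBg$ with $\|y-gug\|<1$. Put
$$e=w^*w,\qquad I=\operatorname{id}(g-w^*w),\qquad J=\operatorname{id}(g-ww^*).$$
Then $I\cap J=0$. In both $B/I$ and $B/J$ we have $e\sim g$, so $e$ is full and properly infinite there.

The element $a=u+y-gug$ is invertible, is homotopic to $u$ through invertibles, and satisfies $gag=y$. By (C1), choose $z$ with $z^*z=e$ and $zz^*\le1-g$. The unitary $v=\rho(z,w)\rho(e,z)$ is homotopic to $1$, and $ve=w$ by (2.2). Hence
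$$e(v^*a)e=w^*ae=|y|,$$
which is positive and invertible in $eBe$.

Elementary row and column operations now connect $v^*a$ to $|y|+a'$, where $a'$ is invertible in $(1-e)B(1-e)$. Take unitary parts and rotate the first summand by a scalar. This shows that, after replacing $u$ by a homotopic unitary, we may assume $ue=-ie$.

*Step 2: construct null-homotopies in the two quotients.* Choose $h\in M_n(B)$ by Lemma 4.2. The conclusions of that lemma pass to quotients. Apply Lemma 4.3 to the images of $u,h,e$ over $B/I$ and over $B/J$. We obtain projections
$$P\in M_n(B/I),\qquad Q\in M_n(B/J),$$
and paths $\gamma_P$ in $\mathcal U(B/I)$ and $\gamma_Q$ in $\mathcal U(B/J)$, both from $1$ to $F(u)$.

*Step 3: glue them.* Let $\bar B=B/(I+J)$. Over $\bar B$, both $P$ and $Q$ are equivalent to $1_n-e$, and $P-Q=(P-h)-(Q-h)$ lies in the corner $\bar B$. Moreover,
$$\gamma_P(t)^{-1}\gamma_Q(t)=e^{2\pi itP}e^{-2\pi itQ}\quad\text{over }\bar B.$$
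By Lemma 4.1, this loop is null-homotopic in $\mathcal U(\bar B)$. It therefore lifts to a loop $\eta$ in $\mathcal U(B/I)$ based at $1$. If $\bar B=0$, take $\eta=1$.

The paths $\gamma_P\eta$ and $\gamma_Q$ agree in $\bar B$. Since $I\cap J=0$, the algebra $B$ is the pullback of $B/I$ and $B/J$ over $\bar B$. The two paths thus define a path in $\mathcal U(B)$ from $1$ to $F(u)$. As $F(u)$ is homotopic to $u$, the proof is complete. ∎

## 5. Weak cancellation

Until the proof of Theorem A, let $A$ be unital and extremally rich. The first lemma uses the gluing argument of Blanchard, Rohde and Rørdam [BRR].

**Lemma 5.1.** *Let $p,t$ be projections over $A$, and let $I,J$ be ideals with $I\cap J=0$. Suppose that $2\cdot p\precsim t$ modulo $I$ and modulo $J$, and that $t\precsim p$ modulo $I+J$. Then $p\precsim t$.*

*Proof.* Passing to a matrix algebra, assume $p,t\in A$. Choose $v_1\in t(A/I)p$ and $v_2\in t(A/J)p$ such that
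$$v_i^*v_i=p,\qquad p\precsim f_i:=t-v_iv_i^*.$$

Consider $C=t(A/(I+J))t$. Modulo $I+J$, we have $2\cdot t\precsim2\cdot p\precsim t$ and $t\precsim f_i$. Thus $C$ is properly infinite, and $f_1,f_2$ are full and properly infinite in $C$. They have the same class in $K_0(C)$, because $v_2v_1^*\in C$ implements an equivalence between their complements.

By (C1), there is $z\in C$ with $z^*z=f_1$ and $zz^*=f_2$. Then $U=v_2v_1^*+z$ is a unitary in $C$ with $Uv_1=v_2$. By (C2), we can multiply $z$ on the right by a unitary of $f_1Cf_1$ to arrange that $[U]=0$ in $K_1(C)$.

By Theorem 4.4, $U$ is homotopic to the unit of $C$. It therefore lifts to a unitary $U'\in t(A/I)t$. The pair $(U'v_1,v_2)$ defines an element $v\in tAp$ with $v^*v=p$. ∎

**Lemma 5.2.** *If $t$ is a projection over $A$ and $2\cdot t$ is properly infinite, then $t$ is properly infinite.*

*Proof.* Suppose not. If a subequivalence $p\precsim q$ holds modulo the closure of the union of a chain of ideals, it holds modulo some member of the chain. Indeed, it is equivalent to the existence of $v=qvp$ with $\|v^*v-p\|<1$.

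By Zorn's lemma, there is therefore an ideal maximal among those modulo which $t$ is not properly infinite. Passing to the quotient, we may assume that $t$ is properly infinite modulo every non-zero ideal.

If there are non-zero ideals $I,J$ with $I\cap J=0$, then Lemma 5.1 with $p=2\cdot t$ gives $2\cdot t\precsim t$, a contradiction. Thus $A$ is prime.

Since $4\cdot t\precsim2\cdot t$, there is a projection $r$ with $2\cdot t\sim2\cdot t\oplus r$ and $2\cdot t\precsim r$. The projections $t$ and $t\oplus r$ generate the same ideal and have the same class in its $K_0$-group. By (E4), they are equivalent. Hence $2\cdot t\precsim t$, again a contradiction. ∎

**Lemma 5.3.** *If $p,t$ are locally null projections over $A$ and $6\cdot p\precsim2\cdot t$, then $p\precsim t$.*

*Proof.* Apply Lemma 3.2 to $2\cdot p$ and $t$. The two centrally orthogonal remainders generate ideals $I,J$ with $I\cap J=0$ and
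$$2\cdot p\precsim t\pmod I,\qquad t\precsim2\cdot p\pmod J,\qquad t\sim2\cdot p\pmod{I+J}.$$

Modulo $J$, we have $3\cdot t\precsim6\cdot p\precsim2\cdot t$, and hence $4\cdot t\precsim2\cdot t$. By Lemma 5.2, $t$ is properly infinite modulo $J$. Thus $2\cdot p\precsim2\cdot t\precsim t$ modulo $J$.

Modulo $I+J$, the projection $2\cdot p\sim t$ is properly infinite. By Lemma 5.2 again, $p$ is properly infinite there, so $t\precsim p$ modulo $I+J$. Lemma 5.1 now applies. ∎

Call a projection $p$ over $A$ *small* if it is locally null and $n\cdot p\precsim1$ for every $n$.

**Proposition 5.4.** *Defect projections are small, and finite direct sums of small projections are small.*

*Proof.* Let $u$ be an extreme point of the unit ball. The projections $p=1-uu^*$ and $q=1-u^*u$ are centrally orthogonal and have the same $K_0$-class. They are locally null by Lemma 3.1(2). Since $qAp=0$, the projections $u^jpu^{*j}$, $j\ge0$, are mutually orthogonal and equivalent to $p$. Thus $p$ is small. Replacing $u$ by $u^*$ shows that $q$ is small.

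Now let $p_1,p_2$ be small. It suffices to prove $p_1\oplus p_2\precsim1$, since we can then apply this to $n\cdot p_1$ and $n\cdot p_2$.

Choose orthogonal projections $P,P'\in A$, each equivalent to $p_1$. Choose a projection $Q\in A$ equivalent to $6\cdot p_2$. Lemma 3.2, applied to $P,Q$, gives projections $r,k$ with
$$Q\sim r+k,\qquad r\le P,\qquad k\le1-P,$$
and with $k$ locally null.

Apply Lemma 3.2 again, this time to $P',k$. Both lie in $(1-P)A(1-P)$, so the resulting path stays in that corner. We obtain a projection $k_1\le1-P$ that is equivalent to $k$, commutes with $P'$, and has $k_1(1-P')$ locally null. Hence
$$t=P'+k_1(1-P')$$
is a locally null projection under $1-P$.

We have $r\precsim P'\le t$ and $k\sim k_1\le t$. Therefore $6\cdot p_2\precsim2\cdot t$. Lemma 5.3 gives $p_2\precsim t\le1-P$, so $p_1\oplus p_2\precsim1$. ∎

**Proof of Theorem A.** Let $A$ be any extremally rich C\*-algebra. For each projection $p\in A$, the corner $pAp$ is unital and extremally rich. By Proposition 5.4, every finite direct sum of its defect projections is subequivalent to its unit. Thus (E3) applies. ∎

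## 6. $K$-stability of the defect ideal

The following lemma is a relative form of what Kirchberg called the *squeezing property*.

**Lemma 6.1.** *Let $A$ be unital and extremally rich, let $p\in A$ be a small projection, let $\mathcal F\subseteq A$ be compact, and let $\varepsilon>0$. There are $s,t\in A$ with*
$$s^*s=t^*t=p,\qquad s^*t=0,\qquad\|s^*xt\|<\varepsilon\quad(x\in\mathcal F).$$

*Proof.* It suffices to treat finite sets. We use induction on $|\mathcal F|$, for all small $p$ simultaneously. The empty case follows from $2\cdot p\precsim1$.

Suppose the result holds for $\mathcal F$, and let $x\in A$. Choose $P\in A$ equivalent to $12\cdot p$, and let $s_0,t_0$ satisfy the conclusion for $P$ and $\mathcal F$. Choose a quasi-invertible $y\in PAP$ with $\|y-s_0^*xt_0\|<\varepsilon$. Put $e=y^+y$ and $e'=yy^+$.

By Lemma 3.1(2), $P-e$ is locally null, and hence so is $e$. Also $P-e\le e'\sim e$, so $12\cdot p\precsim2\cdot e$. Lemma 5.3 gives $2\cdot p\precsim e$.

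Choose $t_1,t_2\in eAp$ with $t_i^*t_j=\delta_{ij}p$, and put $z=(y^+)^*t_2$. Since $y^*z=t_2$, the element $z^*z$ is invertible in $pAp$. Also $z^*yt_1=t_2^*t_1=0$. Thus $s_1=z(z^*z)^{-1/2}\in PAp$ satisfies $s_1^*s_1=p$ and $s_1^*yt_1=0$.

The elements $s=s_0s_1$ and $t=t_0t_1$ satisfy the conclusion for $\mathcal F\cup\{x\}$. ∎

**Proof of Theorem C.** We may assume that $A$ is unital. By Proposition 5.4, $\mathcal D(A)$ is the closure of a directed union of ideals $\operatorname{id}(p)$, with $p\in A$ small. Both $K_1$ and $\pi_0\mathcal U$ commute with such unions. For the first assertion, it therefore suffices to prove $K_1$-bijectivity for
$$E=C(Y,\operatorname{id}(p))\subseteq C(Y,A).$$
We regard elements of $A$ as constant functions.

*Surjectivity.* Since $p$ is full in $E$, every class in $K_1(E)$ comes from a unitary in some $M_n(pEp)$. Choose $P\in A$ with $P\sim n\cdot p$. The class is then represented by $v+(1-P)$ for a unitary $v\in PEP$.

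*Injectivity.* Let $u\in\mathcal U(E)$ have trivial class. Consider the hereditary subalgebra $H\subseteq E\otimes\mathbb K$ generated by
$$\operatorname{diag}(|u-1|,\tfrac12p,\tfrac14p,\dots).$$
It is full. As in [BP, Lemma 6.4], it is also stable. Indeed, it is the algebra of compact operators on $\overline{|u-1|Ep}\oplus\ell^2(pEp)$, and this Hilbert $pEp$-module is isomorphic to $\ell^2(pEp)$ by Kasparov's stabilization theorem [Ka].

Stable algebras are $K_1$-injective, so $u\oplus1$ is null-homotopic in $\mathcal U(H)$. Compress a null-homotopy by $1\oplus n\cdot p$ for large $n$, and take unitary parts. Choose $P\in A$ equivalent to $n\cdot p$. We obtain a path $(u_\tau)$ from $u\oplus P$ to $1\oplus P$ in the group $G$ of unitaries of
$$(1\oplus P)M_2(C(Y,A))(1\oplus P)$$
that are congruent to $1\oplus P$ modulo $M_2(E)$.

Apply Lemma 6.1 to the compact set of upper left entries of the matrices $u_\tau(y)$. We obtain $s,t\in\operatorname{id}(p)$ with
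$$s^*s=t^*t=P,\qquad s^*t=0,\qquad\|s^*u_\tau t\|<\tfrac15\quad\text{for all }\tau.$$
Here $s,t$ are placed in the upper left corner. Working in $G$, set
$$v_\tau=\rho(s,t)\,\rho(u_\tau t,s)\,u_\tau.$$
By (2.2), $\|v_\tau t-t\|\le\frac25$. Let $r=tt^*$ and $r^\perp=(1-r)\oplus P$. Then
$$\|v_\tau-(r+r^\perp v_\tau r^\perp)\|\le\|v_\tau r-r\|+\|rv_\tau-r\|\le\tfrac45.$$
Let $w_\tau\in G$ be the unitary part of the invertible element $r+r^\perp v_\tau r^\perp$. This is a continuous path, and each $w_\tau$ acts as the identity on $r$.

At $\tau=0$ and $\tau=1$, all these modifications take place in the upper left corner. Hence $w_0=u'\oplus P$ and $w_1=u''\oplus P$, with $u'\simeq u$ and $u''\simeq1$ in $\mathcal U(E)$.

Now conjugate the path by the symmetry
$$\begin{pmatrix}1-r&t\\t^*&0\end{pmatrix},$$
which exchanges $r\oplus0$ and $0\oplus P$. The endpoints are unchanged, since they act as the identity on $r\oplus P$. The conjugated path acts as the identity on $0\oplus P$, so it lies in $\mathcal U(E)\oplus P$. Thus $u\simeq u'\simeq u''\simeq1$ in $\mathcal U(E)$.

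*The remaining assertions.* Take $Y=S^k$ and split off evaluation at a base point. This shows that the natural map $\pi_k(\mathcal U(\mathcal D(A)))\to K_{k+1}(\mathcal D(A))$ is an isomorphism. The same holds for $M_n(\mathcal D(A))=\mathcal D(M_n(A))$. Hence the inclusions $\mathcal U(M_n(\mathcal D(A)))\to\mathcal U(M_{n+1}(\mathcal D(A)))$ are weak homotopy equivalences, which is $K$-stability.

If $A$ is unital and properly infinite, it has no non-zero quotient of stable rank one. Thus $\mathcal D(A)=A$ by (E5). ∎

## 7. Stable rank

**Proof of Theorem D.** A non-zero unital properly infinite algebra has infinite stable rank, and stable rank does not increase on passing to quotients [Ri]. This proves the first assertion.

Suppose that $A$ has no such quotient. Then neither does $\widetilde A$: a properly infinite quotient of $\widetilde A$ has no character, so $A$ maps onto it. We may therefore assume that $A$ is unital.

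Let $x_1,x_2\in A$ and $\varepsilon>0$. Choose a quasi-invertible $y_1$ with $\|y_1-x_1\|<\varepsilon$, and put
$$q=1-y_1^+y_1,\qquad a=x_2qx_2^*,\qquad b=(\varepsilon^2-a)_+.$$
In $A/\operatorname{id}(b)$, the element $a$ is invertible, so $1\precsim q$ there. Since $q$ is a defect projection, $2\cdot q\precsim1$. That quotient is therefore properly infinite, and hence zero. Thus $H=\overline{bAb}$ is full in $A$.

By (E5), $\mathcal D(H)=H\cap\mathcal D(A)$, which is full in $\mathcal D(A)$. Hence $q$ is equivalent to a projection over $\mathcal D(H)$. By Theorem A and (E5), applied to $H$, there is $s\in A$ with $s^*s=q$ and $ss^*\in H$.

The element $(a-\varepsilon^2)_+$ annihilates $H$, so
$$\|s^*x_2q\|^2=\|s^*as\|\le\varepsilon^2.$$
Put $y_2=x_2+2\varepsilon s$. Then $s^*y_2q=s^*x_2q+2\varepsilon q$ is invertible in $qAq$.

The left ideal $Ay_1+Ay_2$ contains $1-q$. It therefore contains $y_2q$, and hence $q$, so it equals $A$. Since $\|y_i-x_i\|\le2\varepsilon$ for $i=1,2$, we conclude that $\operatorname{tsr}(A)\le2$. ∎
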